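\documentclass[pra,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact stability domain and radiative instability of solitons of $\mathcal{PT}$-symmetric couplers in fractional dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability of in-phase solitons of the $\mathcal{PT}$-symmetric fractional coupler is analyzed for every L\'evy index $1<\alpha\le2$, with and without cross-interactions modulation (CIM). The exact boundary of spectral stability is obtained and enclosed between two elementary functions. The stability domain grows strictly with the CIM, and it contains all the solitons once the CIM reaches the self-interaction. Beyond the boundary the solitons are nonlinearly unstable. We then prove that spectral stability is not sufficient in the presence of gain and loss. For almost all parameters in a large part of the domain (at least $8/9$ of the stable interval without CIM), an internal mode emits radiation without being damped, and linearized perturbations grow as the square root of the distance. This instability also affects the ordinary coupler, $\alpha=2$. The exact period of the oscillating solitons is given as well.
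\end{abstract}

\maketitle

\section{Introduction}

Two linearly coupled nonlinear Schr\"odinger equations (NLSEs) are the standard model of a dual-core waveguide. Their basic solutions are solitons shared equally by the cores, which become unstable through symmetry breaking above a critical power \cite{Wright}.

Such solitons survive when one core is amplified and the other has an equal loss, so that the coupler is parity-time ($\mathcal{PT}$) symmetric. For ordinary diffraction, their instability threshold was found in Refs.~\cite{Driben,Alexeeva}, and it was extended to cross-interactions modulation (CIM) in Ref.~\cite{Bludov}. In these works the solitons below the threshold are classified as stable, on the basis of eigenvalues and simulations. Small-amplitude solitons and breathers were also studied by means of amplitude equations \cite{Breathers}.

Fractional diffraction, characterized by the L\'evy index $\alpha$ \cite{Laskin,Longhi}, removes the explicit solutions on which those thresholds rest. Zeng \textit{et al.} \cite{Zeng} introduced the fractional $\mathcal{PT}$-symmetric coupler and computed its stability charts for several sets of parameters. They observed that CIM widens the stable area, and that oscillating solitons appear when the self- and cross-interactions are equal. Symmetry breaking in the conservative fractional coupler was later treated numerically and by the variational approximation \cite{Strunin}; see also Ref.~\cite{CSF} for the $\mathcal{PT}$-symmetric case.

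We are not aware of a proven stability boundary for $\alpha<2$, nor of a proof, for any $\alpha$, that perturbations stay bounded below the threshold when gain and loss are present. This work addresses both questions. We determine the boundary for all parameters, and we show that the second statement is false in a large part of the spectrally stable domain, including the classical case $\alpha=2$.

The rest of the paper is arranged as follows. Section~\ref{sec2} presents the model and the known facts that we use. Section~\ref{sec3} contains the results and their proofs: the stability domain in Sec.~\ref{sec3a}, the radiative instability in Sec.~\ref{sec3b}, and the oscillating solitons in Sec.~\ref{sec3c}. Section~\ref{sec4} concludes.

\section{Theoretical model}
\label{sec2}

The fields in the two cores obey \cite{Zeng}
\begin{equation}
\begin{split}
i\partial_zU_{1,2}={}&\tfrac12(-\partial_x^2)^{\alpha/2}U_{1,2}-\kappa U_{2,1}\pm i\gamma U_{1,2}\\
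&-\left(\mathrm{g}|U_{1,2}|^2+\epsilon|U_{2,1}|^2\right)U_{1,2}.
\end{split}
\label{model}
\end{equation}
Here $1<\alpha\le2$, the self- and cross-interaction coefficients are $\mathrm{g}>0$ and $\epsilon\ge0$, and the gain and coupling satisfy $0\le\gamma<\kappa$. Define $\kappa_s=\sqrt{\kappa^2-\gamma^2}$ and $\delta=\arcsin(\gamma/\kappa)$. For a propagation constant $b>\kappa_s$, put $a=b-\kappa_s$, $t=az$, $y=(2a)^{1/\alpha}x$, and
\begin{equation}
U_{1,2}=\sqrt{a/(\mathrm{g}+\epsilon)}\;e^{ibz\mp i\delta/2}(u\pm v).
\end{equation}
With $D=(-\partial_y^2)^{\alpha/2}$, Eqs.~(\ref{model}) become
\begin{equation}
\begin{aligned}
iu_t&=(D+1-|u|^2-|v|^2)u-s\,\mathrm{Re}(u\bar v)\,v+i\Gamma v,\\
iv_t&=(D+1+\eta-|u|^2-|v|^2)v-s\,\mathrm{Re}(u\bar v)\,u,
\end{aligned}
\label{uv}
\end{equation}
where
\begin{equation}
s=2\,\frac{\mathrm{g}-\epsilon}{\mathrm{g}+\epsilon},\qquad
\eta=\frac{2\kappa_s}{b-\kappa_s},\qquad
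\Gamma=\frac{2\gamma}{b-\kappa_s}.
\end{equation}
The soliton is $(u,v)=(Q,0)$, where $Q$ is the ground state of $DQ+Q=Q^3$.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\|\cdot\|_*$ for the norm of $H^{\alpha/2}$. This space is an algebra, so solutions of Eqs.~(\ref{uv}) exist as long as they remain bounded in it. Their deviation from the soliton is
\begin{equation}
d(t)=\inf_{\theta,y_0}\left\|\left(u-e^{i\theta}Q(\cdot-y_0),\,v\right)\right\|_*.
\end{equation}
Positive constants are denoted by $c$ and $C$.

We use the following results of Frank and Lenzmann \cite{FL}, which are classical for $Q=\sqrt2\,\mathrm{sech}\,y$ at $\alpha=2$. The ground state is the unique even positive solution that minimizes
\begin{equation}
J_\alpha(h)=\frac{\langle h,Dh\rangle^{1/\alpha}\|h\|^{4-2/\alpha}}{\int|h|^4dy}.
\label{GN}
\end{equation}
It is smooth and decreasing in $|y|$, and $Q$ and $yQ'$ are $O(|y|^{-1-\alpha})$. The operator $L_-=D+1-Q^2$ is nonnegative, with kernel spanned by $Q$. The operator $L_+=D+1-3Q^2$ has one negative eigenvalue, and its kernel is spanned by $Q'$. Both have essential spectrum $[1,\infty)$.

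Scaling shows that $R=Q/2+yQ'/\alpha$ satisfies $L_+R=-Q$, and $\langle R,Q\rangle=(\alpha-1)\|Q\|^2/(2\alpha)>0$. Pairing $R$ with $L_+Q=-2Q^3$ gives, for $I=\int Q^4dy$,
\begin{equation}
I=p\|Q\|^2,\quad \langle Q,DQ\rangle=\frac{I}{2\alpha},\quad p=\frac{2\alpha}{2\alpha-1}.
\label{poh}
\end{equation}
We also have the usual coercivity estimate \cite{Weinstein},
\begin{equation}
\langle f,L_+f\rangle\ge c\|f\|_*^2\quad\text{for real } f\perp Q,\,Q'.
\label{coer}
\end{equation}
Indeed, a negative value at some $f\perp Q$ would make $L_+$ negative on the plane spanned by $f$ and $R$. A zero value would then imply $L_+f\propto Q$, so that $f$ is a combination of $R$ and $Q'$, and hence $f=0$. The gap below the essential spectrum gives Eq.~(\ref{coer}).

Setting $u=Q+f_1+if_2$ and $v=v_1+iv_2$ and linearizing, we obtain
\begin{align}
\dot f_1&=L_-f_2+\Gamma v_1,&\dot f_2&=-L_+f_1+\Gamma v_2,\label{linf}\\
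\dot v_1&=Av_2,&\dot v_2&=-Bv_1,\label{linv}
\end{align}
with $A=L_-+\eta$ and $B=A-sQ^2$. The soliton is called spectrally stable if this system has no spectrum in the open right half-plane. The triangular form, and the Rayleigh quotient (\ref{ray}) below, were used for $\alpha=2$, $\epsilon=0$ by Alexeeva \textit{et al.} \cite{Alexeeva}.

\section{Analytical results}
\label{sec3}

The models with and without CIM can be treated together, since the CIM enters only through $s$. The key quantity is
\begin{equation}
\Lambda(\alpha,s)=\sup_{\|h\|=1}\left[s\!\int\! Q^2|h|^2dy-\langle h,L_-h\rangle\right],
\label{Lam}
\end{equation}
which does not depend on $b$, $\kappa$ or $\gamma$. The bottom of the spectrum of $B$ is $\eta-\Lambda$.

\subsection{Stability domain with and without cross-interactions modulation}
\label{sec3a}

\textbf{Result 1.} \textit{Let $b_{\rm cr}=\kappa_s(1+2/\Lambda)$ for $\epsilon<\mathrm{g}$, and $b_{\rm cr}=\infty$ for $\epsilon\ge\mathrm{g}$.}

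\textit{(a) The soliton is spectrally stable if and only if $b\le b_{\rm cr}$. For $\epsilon<\mathrm{g}$, the threshold increases strictly with $\epsilon$, and}
\begin{equation}
1+\frac{2}{(1+s)^p-1}\le\frac{b_{\rm cr}}{\kappa_s}\le1+\frac{2}{ps}.
\label{bounds}
\end{equation}

\textit{(b) For $b>b_{\rm cr}$, there are inputs with arbitrarily small $d(0)$ for which $d(t)$ reaches a fixed positive value.}

\textit{(c) For $b<b_{\rm cr}$, one has $d(t)\le Cd(0)e^{C\Gamma t}$ while the right side is below $c$. One also has $d(t)\le Cd(0)(1+t)^2$ while $d(0)(1+t)^5<c$. In particular, for $\gamma=0$ the soliton is orbitally stable at all distances.}

We first estimate $\Lambda$. For $s\le0$ we have $\Lambda\le0$. For $s>0$, taking $h\propto Q$ in Eq.~(\ref{Lam}) gives $\Lambda\ge ps$. Since $\Lambda$ is convex in $s$ and vanishes at $s=0$, it increases strictly for $s>0$.

The upper bound follows Keller's idea of optimizing over the potential \cite{Keller}. Let $\|h\|=\|Q\|$ and $\langle h,Dh\rangle=\tau I/(2\alpha)$. Minimality of $Q$ in Eq.~(\ref{GN}) gives $\int|h|^4\le\tau^{1/\alpha}I$. By the Cauchy--Schwarz and Young inequalities,
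\begin{equation}
\begin{split}
(1+s)\!\int\! Q^2|h|^2-\langle h,Dh\rangle&\le I\left[(1+s)\tau^{1/2\alpha}-\frac{\tau}{2\alpha}\right]\\
&\le I(1+s)^p/p.
\end{split}
\end{equation}
With Eq.~(\ref{poh}), this yields
\begin{equation}
ps\le\Lambda\le(1+s)^p-1,
\label{Lb}
\end{equation}
which is Eq.~(\ref{bounds}). Note that $b\le b_{\rm cr}$ is equivalent to $\eta\ge\Lambda$.

Next consider Eqs.~(\ref{linf}) with $v=0$. Subtracting a multiple of the solution $(R,tQ)$, we may assume $f_1\perp Q$, a condition preserved by the evolution. The conserved form
\begin{equation}
W(f_1,f_2)=\langle f_1,L_+f_1\rangle+\langle f_2,L_-f_2\rangle
\end{equation}
then controls $f_1$ up to a multiple of $Q'$, and $f_2$ up to a multiple of $Q$. The derivatives of these two coefficients are proportional to $\langle L_-Q',f_2\rangle$ and $\langle L_+Q,f_1\rangle$. They are $O(\sqrt W)$, because $L_-Q'\perp Q$ and $L_+Q\perp Q'$. Thus the propagator of this block is $O(1+t)$ in $H^{\alpha/2}$.

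Equations (\ref{linv}) conserve $E=\langle v_1,Bv_1\rangle+\langle v_2,Av_2\rangle$. If $\eta>\Lambda$, this form is coercive and $v$ is bounded. By Duhamel's formula the full linear propagator is then $O((1+t)^2)$, which implies spectral stability.

For $s\ge0$ and any $\eta>0$, define
\begin{equation}
\lambda^2=\inf_h\frac{\langle h,Bh\rangle}{\langle h,A^{-1}h\rangle}.
\label{ray}
\end{equation}
This is the bottom of the spectrum of $A^{1/2}BA^{1/2}$, a form-compact perturbation of $A^2$ whose essential spectrum starts at $(1+\eta)^2$. Testing with $Q$ gives $\lambda^2\le\eta(\eta-ps)\le\eta^2$. The infimum is therefore attained at a real function $h$, with
\begin{equation}
Bh=\lambda^2A^{-1}h,
\label{mode}
\end{equation}
and $\lambda^2$ has the sign of $\eta-\Lambda$.

Suppose that $\eta\le\Lambda$. Put $\lambda^2=-\sigma^2$ and $n^2=\langle v_1,A^{-1}v_1\rangle$. Then
\begin{equation}
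\dot n^2\le\langle v_2,Av_2\rangle\le|E|+\sigma^2n^2.
\end{equation}
Moreover, $\langle v_1,Av_1\rangle\le|E|+C\|v_1\|^2$ and $\|v_1\|^2\le Cn\|v_1\|_*$, so $\|v\|_*\le C(|E|^{1/2}+n)$. At $\eta=\Lambda$ the growth is thus at most polynomial. For $\eta<\Lambda$ the full propagator is $O(e^{\sigma t})$, and $v=e^{\sigma t}(h+i\sigma A^{-1}h)$ solves Eqs.~(\ref{linv}). The block (\ref{linf}) has no spectrum at $\sigma$, so $\sigma$ is an eigenvalue of the full system. This proves (a).

We now restore the nonlinear terms, which are $O(\|w\|_*^2)$ for small $w=(u-Q,v)$. Let $w_{\rm lin}$ be the linearized solution with the same input, of size $\rho$. For $\eta<\Lambda$, Duhamel's formula and a continuity argument give $\|w-w_{\rm lin}\|_*\le C\rho^2e^{2\sigma t}$ while $\rho e^{\sigma t}<c$. With the growing mode as input, $\|v\|_*$ reaches a value independent of $\rho$. Since $d\ge\|v\|_*$, this proves (b). For $\eta>\Lambda$ the same argument gives
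\begin{equation}
\|w-w_{\rm lin}\|_*\le C\rho^2(1+t)^7\quad\text{while }\rho(1+t)^5<c,
\label{err}
\end{equation}
and hence the second estimate in (c).

For the first estimate we use a Lyapunov functional of the standard type \cite{Weinstein},
\begin{equation}
\begin{split}
\mathcal E={}&\langle u,(D+1)u\rangle+\langle v,(D+1+\eta)v\rangle\\
&-\int\left[\tfrac12(|u|^2+|v|^2)^2+s(\mathrm{Re}\,u\bar v)^2\right]dy\\
&+K\left(\|u\|^2+\|v\|^2-\|Q\|^2\right)^2.
\end{split}
\end{equation}
The soliton is a critical point, at which the quadratic part is $W+E+4K\langle Q,f_1\rangle^2$. For large $K$ this is coercive on $f_1\perp Q'$, $f_2\perp Q$, by Eq.~(\ref{coer}). Hence $\mathcal E-\mathcal E(Q,0)$ is comparable to $d^2$ for small $d$. The functional is conserved at $\Gamma=0$, and the additional term $\Gamma v$ in $u_t$ gives $|\dot{\mathcal E}|\le C\Gamma d^2$. Gronwall's inequality completes the proof of Result~1.

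At $\alpha=2$ one has $\Lambda=\nu^2-1$ with $\nu(\nu+1)=2(1+s)$, $\nu>0$, which is the known threshold \cite{Driben,Alexeeva,Bludov}. For general $\alpha$ the two bounds are asymptotically equal as $\epsilon$ approaches $\mathrm{g}$:
\begin{equation}
b_{\rm cr}\sim\frac{(2\alpha-1)\,\mathrm{g}\,\kappa_s}{\alpha\,(\mathrm{g}-\epsilon)}.
\end{equation}
Since $p<2$ and $s\le2$, we always have $\Lambda<8$. All solitons with $b\le5\kappa_s/4$ are therefore spectrally stable for every $\alpha>1$, and the restriction $\alpha\ge1.2$ reported in Ref.~\cite{Zeng} does not apply to the whole family.

Table~\ref{tab} compares Eq.~(\ref{bounds}) with the examples of that work. All six are consistent with the bounds, and four are decided by the bounds alone.

\begin{table}[b]
\caption{Bounds (\ref{bounds}), rounded outward, at $\mathrm{g}=1$ and $\gamma=0.001$. The last two columns list the values of $b$ reported as stable and unstable in Ref.~\cite{Zeng}.}
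\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\alpha$&$\epsilon$&$\kappa$&$b_{\rm cr}$&stable&unstable\\ \hline
1.8&0&0.8&1.24--1.38&1&1.35\\
1.6&0.5&0.8&2.25--2.45&1.5&2.4\\
1.7&0.7&0.8&3.79--4.00&1.5&\\
1.7&0.7&0.2&0.94--1.00&&1.5
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Radiative instability inside the stability domain}
\label{sec3b}

Let $0\le\epsilon\le\mathrm{g}$ and $\eta>\Lambda$. Equation (\ref{mode}) now defines an internal mode of frequency $\lambda>0$,
\begin{equation}
v_1=h\cos\lambda t,\qquad v_2=-\lambda A^{-1}h\sin\lambda t.
\label{osc}
\end{equation}
The heat kernel of $D$ is positive, so $A^{-1/2}B^{-1}A^{-1/2}$ is positivity improving. By the Perron--Frobenius theorem \cite{RS}, its top eigenvalue $\lambda^{-2}$ is simple, and $h$ can be taken even and positive. We normalize it by $h(0)=1$.

By Eq.~(\ref{ray}), $\lambda$ increases strictly with $\eta$, starting from zero at $\eta=\Lambda$. Also $\lambda^2\ge\eta(\eta-\Lambda)$, since $B\ge\eta-\Lambda$ and $A\ge\eta$. The frequency therefore lies in the continuous spectrum of the block (\ref{linf}), that is, $\lambda>1$, exactly when $\eta>\eta_*$, where
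\begin{equation}
\Lambda<\eta_*\le\tfrac12\left(\Lambda+\sqrt{\Lambda^2+4}\right)<9.
\label{etas}
\end{equation}
Equivalently, $b<b_*=\kappa_s(1+2/\eta_*)$. For $\epsilon=\mathrm{g}$ we have $h\propto Q$, $\lambda=\eta$ and $b_*=3\kappa_s$. For $\epsilon=0$, Eq.~(\ref{Lb}) gives $\Lambda\ge8/3$, so that
\begin{equation}
\frac{b_*-\kappa_s}{b_{\rm cr}-\kappa_s}=\frac{\Lambda}{\eta_*}\ge\frac89\quad\text{for every }\alpha.
\end{equation}

\textbf{Result 2.} \textit{Let $\gamma>0$ and fix $\epsilon/\mathrm{g}\in[0,1]$. There is a set $Z\subset(1,2)$, with no accumulation point in $(1,2]$, such that the following holds for $\alpha\in(1,2]\setminus Z$ and for all $b\in(\kappa_s,b_*)$ apart from isolated values.}

\textit{(a) For the linearized solution with input $f=0$, $v=h$, the $H^{\alpha/2}$ distance of $f=f_1+if_2$ from the real span of $iQ$ and $Q'$ lies between $c\sqrt t$ and $C\sqrt t$ at large $t$.}

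\textit{(b) For Eqs.~(\ref{uv}) with input $(Q,\rho h)$ and all small $\rho>0$, one has $d\ge c\rho^{13/14}$ at $t=\rho^{-1/7}$. Hence no bound $d(t)\le Cd(0)$ holds uniformly in $t$.}

\textit{For $\alpha=2$ and $\epsilon=\mathrm{g}$, there are no exceptional values of $b$.}

The growth in (a) is thus not a drift of the phase or position. Statement (b) should be contrasted with Result~1(c), which gives exactly such a uniform bound at $\gamma=0$.

The proof has three steps. We express the growth rate through a spectral density, show that this density is analytic in $\alpha$ and $\eta$, and verify at $\alpha=2$ that it does not vanish identically.

\textit{Growth rate.} Insert Eq.~(\ref{osc}) into Eqs.~(\ref{linf}) and write $f_1=\varphi+\Gamma\lambda^{-1}h\sin\lambda t$. Then
\begin{equation}
\dot\varphi=L_-f_2,\qquad \dot f_2=-L_+\varphi-\Gamma\lambda^{-1}G\sin\lambda t,
\end{equation}
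with zero initial data, where
\begin{equation}
G=(L_++B)h=2\lambda^2A^{-1}h+\left[(s-2)Q^2-\eta\right]h.
\label{G}
\end{equation}
The function $\varphi$ remains even and orthogonal to $Q$. On such functions, Eq.~(\ref{coer}) shows that the form of $\mathcal H=L_-^{1/2}L_+L_-^{1/2}$ defines a strictly positive self-adjoint operator. Setting $\varphi=L_-^{1/2}q$ gives
\begin{equation}
\ddot q+\mathcal Hq=-\Gamma\lambda^{-1}L_-^{1/2}G\sin\lambda t.
\end{equation}
Let $\mu$ be the spectral measure of $\mathcal H^{1/2}$ for the vector $L_-^{1/2}G$. Since $W(\varphi,f_2)=\|\dot q\|^2+\|\mathcal H^{1/2}q\|^2$, we find
\begin{equation}
W=\frac{\Gamma^2}{\lambda^2}\int\left|\int_0^te^{-i\omega\tau}\sin\lambda\tau\,d\tau\right|^2d\mu(\omega).
\end{equation}
The resonant part of the integrand is the Fej\'er kernel $\sin^2[(\omega-\lambda)t/2]/(\omega-\lambda)^2$, whose integral is $\pi t/2$. If $\mu$ has a continuous density $\varrho$ near $\lambda$, it follows that
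\begin{equation}
\lim_{t\to\infty}\frac Wt=\frac{\pi\Gamma^2}{2\lambda^2}\,\varrho(\lambda).
\label{rate}
\end{equation}
Up to the bounded term $f_1-\varphi$, the distance in (a) is comparable to $\sqrt W$. So (a) holds whenever $\varrho(\lambda)>0$.

Statement (b) follows from (a). Near $Q$, the point $e^{i\theta}Q(\cdot-y_0)$ closest to $u$ differs from $Q+i\theta Q-y_0Q'$ by $O(\|w\|_*^2)$. Equation (\ref{err}) then gives $d\ge c\rho\sqrt t-C\rho^2t^7$ for large $t$ with $\rho(1+t)^5<c$. We take $t=\rho^{-1/7}$.

\textit{Analyticity.} We use complex scaling \cite{AC}, replacing $D$ by $\zeta D$ with $\zeta$ near $1$. All functions in this step are even.

Fix $\alpha_0\in(1,2]$, and let $\zeta_0\ne0$ and $\beta_0$ satisfy $\zeta_0r+\beta_0\ne0$ for all $r\ge0$. For complex $(\alpha,\zeta,\beta)$ near $(\alpha_0,\zeta_0,\beta_0)$, the symbol $(\zeta|\xi|^\alpha+\beta)^{-1}$ is holomorphic in the parameters and bounded by $C/(1+|\xi|)$. Hence $(\zeta D+\beta)^{-1}:L^2\to H^1$ is holomorphic in operator norm. Also, multiplication by an $H^1$ function is compact from $H^1$ to $L^2$.

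The ground state depends continuously on $\alpha\in(1,2]$ in $H^1$. To see this, let $\alpha_n\to\alpha_0$, with ground states $Q_n$ and $Q_0$. The inequality $J_{\alpha_n}(Q_n)\le J_{\alpha_n}(Q_0)$ and Eq.~(\ref{poh}) bound $Q_n$ in $H^{\alpha_n/2}$, hence in $L^\infty$, and then in $H^1$ by the equation. Since the $Q_n$ are even and decreasing, a subsequence converges in $L^6$, and then in $H^1$ by $Q=(D+1)^{-1}Q^3$. The limit is nonzero, because $\max Q_n^2\ge p$. It solves the equation and minimizes $J_{\alpha_0}$, so it equals $Q_0$.

Since $L_+$ has no even kernel, the implicit function theorem gives a solution of $Q_\zeta=(\zeta D+1)^{-1}Q_\zeta^3$ that is holomorphic in $(\alpha,\zeta)$ near $(\alpha_0,1)$. For real $\zeta$ and real $\alpha\le2$, continuity and local uniqueness identify it with $Q(\zeta^{-1/\alpha}y)$.

The scaled operators $A_\zeta^{-1}$ and $B_\zeta^{-1}$ are then holomorphic from $L^2$ to $H^1$. The number $\lambda^{-2}$ is an isolated, algebraically simple eigenvalue of $B^{-1}A^{-1}$, which shares its nonzero spectrum and multiplicities with $A^{-1/2}B^{-1}A^{-1/2}$. By analytic perturbation theory \cite{RS}, $\lambda$, $h_\zeta$ and $G_\zeta$ [the last expression in Eq.~(\ref{G})] are locally holomorphic in $(\alpha,\eta,\zeta)$. For real parameters, $h_\zeta$ and $G_\zeta$ are dilations of $h$ and $G$, and $\lambda$ does not depend on $\zeta$.

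For $\mathrm{Re}\,\omega>1$ and $\mathrm{Im}\,\omega>0$, consider
\begin{equation}
m(\omega)=\int\frac{d\mu(\omega')}{\omega'^2-\omega^2}
\end{equation}
together with the system
\begin{equation}
\begin{aligned}
(\zeta D+1-3Q_\zeta^2)X-\omega Y&=G_\zeta,\\
(\zeta D+1-Q_\zeta^2)Y-\omega X&=0.
\end{aligned}
\label{XY}
\end{equation}
At $\zeta=1$ the second equation forces $X\perp Q$. Writing $X=L_-^{1/2}q$ turns the system into $(\mathcal H-\omega^2)q=L_-^{1/2}G$. It is therefore uniquely solvable, and $m=\langle G,X\rangle$. By dilation,
\begin{equation}
m(\omega)=\zeta^{-1/\alpha}\int G_\zeta X\,dy
\label{m}
\end{equation}
for real $\zeta$. For $\omega$ in a fixed small disk, the identity theorem extends Eq.~(\ref{m}) to complex $\zeta$ near $1$.

Now fix such a $\zeta$ with $\mathrm{Im}\,\zeta<0$. In the variables $X\pm Y$, the free part of Eqs.~(\ref{XY}) is $\zeta D+1\mp\omega$. It is invertible whenever $\mathrm{Re}\,\omega>1$ and $\omega$ lies above the ray $1+\zeta\mathbb R_+$. This connected region contains the real half-line $\omega>1$. Inverting the free part brings the operator to the form $1-\mathcal K$, with $\mathcal K$ compact on $H^1\times H^1$ and holomorphic in $(\alpha,\omega)$.

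By the analytic Fredholm theorem \cite{RS}, Eq.~(\ref{m}) continues $m$ meromorphically across $\omega>1$. Approximating $\mathcal K$ by an operator of finite rank gives, locally,
\begin{equation}
m=N(\alpha,\eta,\omega)/\Delta(\alpha,\omega),
\end{equation}
with $N$ and $\Delta$ holomorphic and $\Delta(\alpha,\cdot)\not\equiv0$. Where $\Delta(\alpha,\lambda)\ne0$, Stieltjes inversion shows that $\mu$ has an analytic density near $\lambda$, and
\begin{equation}
\frac{\pi\varrho(\lambda)}{2\lambda}=\frac{\Phi}{|\Delta|^2},\qquad
\Phi(\alpha,\eta)=\mathrm{Im}(N\bar\Delta)\big|_{\omega=\lambda(\alpha,\eta)}.
\end{equation}
The function $\Phi$ is real analytic, and $\Phi\ne0$ implies $\varrho(\lambda)>0$.

Although $\Phi$ is defined only locally, two local versions differ by a factor that is finite and nonzero except at isolated values of $\eta$. This is because $\lambda$ increases strictly with $\eta$. Identical vanishing of $\Phi$ therefore propagates along each half-line $\eta>\eta_*(\alpha)$. It also propagates through the domain $\{1<\alpha\le2,\ \eta>\eta_*(\alpha)\}$, which is connected by Eq.~(\ref{etas}).

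Let $Z$ be the set of $\alpha$ for which $\Phi(\alpha,\cdot)\equiv0$. For $\alpha\notin Z$ the zeros in $\eta$ are isolated. If $Z$ accumulated at a point of $(1,2]$, then $\Phi$ would vanish on the whole domain, and $2$ would belong to $Z$. It remains to show that $2\notin Z$.

\textit{The case $\alpha=2$.} The even generalized eigenfunctions, with $L_+X_k=\omega Y_k$, $L_-Y_k=\omega X_k$ and $\omega=1+k^2$, are
\begin{equation}
\begin{aligned}
Y_k&=(k^2-1)\cos ky-2k\tanh y\,\sin ky,\\
X_k&=Y_k+2\,\mathrm{sech}^2y\,\cos ky.
\end{aligned}
\end{equation}
Together with the zero modes $(R,0)$ and $(0,Q)$, they are complete in the even sector \cite{Kaup}, and $\langle X_k,Y_{k'}\rangle=\pi\omega^2\delta(k-k')$ for $k,k'>0$. Consequently $d\mu=\langle X_k,G\rangle^2dk/(\pi\omega)$. At $k=\sqrt{\lambda-1}$, with $j=\lambda A^{-1}h>0$, we obtain
\begin{equation}
\varrho(\lambda)=\frac{\lambda F^2}{2\pi k},\qquad F=\langle Y_k,h\rangle+\langle X_k,j\rangle.
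\label{F}
\end{equation}
Equation (\ref{mode}) is equivalent to
\begin{equation}
(A\mp\lambda)(h\pm j)=sQ^2h.
\label{hj}
\end{equation}
Since $(A+\lambda)^{-1}$ preserves positivity and $s\ge0$, it follows that $j\le h$. Moving the potential in $A$ to the right side of Eq.~(\ref{hj}), and using $\lambda\le\eta$, shows that $h$ and $j$ depend continuously on $\eta$ in $L^1$. As $\eta\downarrow\eta_*$ we have $k\to0$, so that
\begin{equation}
F\to-\!\int\! h\,dy+\!\int\!(2\,\mathrm{sech}^2y-1)j\,dy<\!\int\!(j-h)\,dy\le0.
\end{equation}
Thus $\varrho(\lambda)>0$ for all $\eta$ slightly above $\eta_*$, and $2\notin Z$.

Finally, for $\epsilon=\mathrm{g}$ we have $h=j=\mathrm{sech}\,y$ and $\lambda=\eta$. The integrals give $F=-\pi\eta\,\mathrm{sech}(\pi k/2)$, and Eq.~(\ref{rate}) becomes
\begin{equation}
\lim_{t\to\infty}\frac Wt=\frac{\pi^2\Gamma^2\eta}{4\sqrt{\eta-1}}\,\mathrm{sech}^2\frac{\pi\sqrt{\eta-1}}{2}.
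\label{explicit}
\end{equation}
This is positive for every $\eta>1$, which completes the proof of Result~2.

The mechanism is related to the resonant emission by a periodically driven soliton \cite{CKP}. Here, however, the drive is the soliton's own internal mode. Gain and loss couple this mode to the radiation in one direction only, so the emission does not damp it at linear order and no complex eigenvalue appears. It was noted in Ref.~\cite{Alexeeva} that the driven equation has a bounded solution. Result~2 shows that this does not keep the power of the perturbation bounded.

By Eqs.~(\ref{Lb}) and (\ref{etas}), the three stable examples in Table~\ref{tab} all have $b<b_*$. For them $\Gamma^2$ is about $10^{-4}$ or less, so slow growth is compatible with the simulations of Ref.~\cite{Zeng}. The rate (\ref{explicit}) is also exponentially small for small solitons, in line with the stability found in amplitude equations \cite{Breathers}.

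\subsection{Oscillating solitons}
\label{sec3c}

At $\epsilon=\mathrm{g}$, the mode (\ref{osc}) has frequency $2\kappa_s$ in the variable $z$. The same frequency governs power oscillations of any amplitude. This is known for $\alpha=2$ \cite{PZK}, and the argument carries over unchanged.

Let $P_{1,2}=\int|U_{1,2}|^2dx$, $S_\pm=P_1\pm P_2$ and $S=2\,\mathrm{Im}\int\bar U_1U_2\,dx$. Both fields are acted on by the same self-adjoint operator $\frac12(-\partial_x^2)^{\alpha/2}-\mathrm{g}(|U_1|^2+|U_2|^2)$, which drops out of these integrals. Therefore
\begin{equation}
S_+'=2\gamma S_-,\quad S_-'=2\gamma S_+-2\kappa S,\quad S'=2\kappa S_-,
\end{equation}
where the prime denotes $d/dz$. It follows that $S_-''=-4\kappa_s^2S_-$. For every solution, the powers are either constant or oscillate with a fixed amplitude and the period
\begin{equation}
T=\pi/\sqrt{\kappa^2-\gamma^2}.
\end{equation}

This confirms that the period decreases with $\kappa$, but it corrects two other statements of Ref.~\cite{Zeng}. First, the period depends on $\gamma$: at $\kappa=0.04$ it is about $81$ for $\gamma=0.01$ and $252$ for $\gamma=0.038$. Second, Eqs.~(\ref{model}) do not allow the power oscillations to build up gradually from a stationary soliton.

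\section{Conclusion}
\label{sec4}

We have obtained the exact spectral stability domain of the in-phase solitons of the fractional $\mathcal{PT}$-symmetric coupler for all $1<\alpha\le2$, together with closed-form bounds on its boundary. The domain widens strictly with the CIM and includes every soliton for $\epsilon\ge\mathrm{g}$. Outside it, the solitons are nonlinearly unstable. Inside it, they are orbitally stable when $\gamma=0$. For $\gamma>0$ and $\epsilon\le\mathrm{g}$, almost every soliton with $b<b_*$ is subject to a radiative instability that produces no unstable eigenvalue, with fractional as well as ordinary diffraction.

Two questions remain open. We have shown that the nonlinear flow amplifies small perturbations by an unbounded factor, but not that it eventually carries them to a fixed distance from the soliton. That would require control of the radiation up to $t\sim\rho^{-2}$. We also have not decided whether the exceptional parameters in Result~2 actually occur.

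\end{document}
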